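\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,dx}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\title{The $m$-Laplace equation with a gradient term: a short proof of
the Liouville theorem in the second subcritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp Liouville theorem of Wu, Yan and Zhu
for the equation $-\Delta_m u=u^p|Du|^q$ in $\R^n$, where $1<m<n$:
positive $C^1_{\mathrm{loc}}$ weak solutions are constant if
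$0<q<m-1$ and
\[
 p+q-m+1<\frac{(m-1)(m-q)^2}{(n-m)(m-1-q)},
\]
and for all real $p$ if $q\geqslant m-1$.

The equation is used as a formula for the mean curvature of the level
sets. A divergence identity for their unit normal then reduces the
theorem to an inequality in one variable, which is solved by a single
explicit formula in the whole range $0<q\leqslant m$. One integration
by parts finishes the proof. A truncation of the same formula covers
$q>m$.

\medskip
\noindent\textbf{Keywords:} $m$-Laplace equation, Liouville theorem,
gradient term, mean curvature of level sets.

\noindent\textbf{2020 Mathematics Subject Classification:}
Primary 35B53; Secondary 35J92, 35B33.
\end{abstract}

\section{Introduction}

A Liouville theorem asserts that an elliptic equation has only trivial
positive solutions in the whole space. The model is the theorem of
Gidas and Spruck \cite{GS} for the Lane--Emden equation below the
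Sobolev exponent, which Serrin and Zou \cite{SZ} carried over to the
$m$-Laplacian.

This paper is about the version of that problem in which the source
also depends on the gradient:
\begin{equation}\label{eq:pde}
 -\Delta_m u=u^p|Du|^q\quad\text{in }\R^n,
 \qquad \Delta_m u=\diver\bigl(|Du|^{m-2}Du\bigr).
\end{equation}
Here $1<m<n$, $q>0$ and $p\in\R$. By a \emph{solution} we mean a
positive function $u\in C^1_{\mathrm{loc}}(\R^n)$ satisfying
\eqref{eq:pde} in the sense of distributions. Our purpose is to give a
short proof of the following result of Wu, Yan and Zhu
\cite[Theorem~1.1]{WYZ1}.

\begin{theorem}\label{thm:main}
Every solution of \eqref{eq:pde} is constant if
\begin{equation}\label{eq:low}
 0<q<m-1\quad\text{and}\quad
 p+q-m+1<\frac{(m-1)(m-q)^2}{(n-m)(m-1-q)},
\end{equation}
or if $m-1\leqslant q<m$ and $p\in\R$.
\end{theorem}

The remaining exponents $q\geqslant m$ were treated by Bidaut-V\'eron
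\cite{BV} for $p\geqslant0$, and for all $p$ in \cite{WYZ1} when $q=m$
and by Lu and Zhu \cite{LZ} when $q>m$. A few more lines of our
argument recover these cases too.

\begin{corollary}\label{cor:all}
Every solution of \eqref{eq:pde} is constant if \eqref{eq:low} holds,
or if $q\geqslant m-1$ and $p\in\R$.
\end{corollary}

The bound on $p$ in \eqref{eq:low} cannot be improved, since there are
explicit nonconstant solutions when equality holds \cite{WYZ2}.

We briefly recall the history. For $m=2$, the case $p=0$, $q>1$ goes
back to Lions \cite{Lions}. Bidaut-V\'eron, Garc\'ia-Huidobro and
V\'eron \cite{BGV} found the threshold \eqref{eq:low} for radial
solutions and proved constancy in part of the region below it. The
threshold was reached by Ma and Wu \cite{MW} for $q\leqslant1/(n-1)$
and by Lu \cite{Lu1} for $q\leqslant1-1/\sqrt{n-1}$. For general $m$,
partial ranges were obtained by Chang, Hu and Zhang \cite{CHZ} and by
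He, Hu and Wang \cite{HHW}.

We know of two proofs in the full range. Wu, Yan and Zhu \cite{WYZ1}
multiply the gradient of a power of $u$ by a function of the
scale-invariant quantity $u^{p+1}|Du|^{q-m}$. They reduce the maximum
principle for this product to an inequality in one variable, and
control infinity by the lower bound for $m$-superharmonic functions.
Solving the inequality is the long part of their proof. It takes a
rational function, a two-parameter deformation of it, a compactness
argument, a truncation and a final perturbation. Lu \cite{Lu2} proves
more, namely local gradient estimates on manifolds. He starts from the
Bochner formula in divergence form, prescribes the slope of the level
curves of the auxiliary function, and recovers that function by a
quadrature. His slope is affine on a middle interval, with two
parameters chosen by a case analysis, and is then modified near zero
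and near infinity.

Our proof builds on both. The form of the auxiliary function, the
reduction to one variable and the use of the lower bound are taken from
\cite{WYZ1}. Prescribing the slope, staying in divergence form, and
continuing the slope by a constant when $q>m$ appear in \cite{Lu2}.
Testing with a high power of the gradient is the integral Bernstein
method; compare \cite{Lions,BGV,HHW}. The simplification lies in the
following three points.
\begin{itemize}
\item We do not linearize the operator or decompose the Hessian. We
apply the classical formula for $\diver(Z\diver Z-D_ZZ)$, which also
underlies \cite{SZ}, to the \emph{unit normal} of the level sets. The
one-variable inequality comes out in a Riccati form in which
\eqref{eq:low} can be read off.
\item That inequality is solved by the single formula
\eqref{eq:theta}. It has one small parameter and needs no gluing,
smoothing or compactness argument. The same formula serves all pairs
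$(p,q)$ in Theorem~\ref{thm:main}.
\item Constancy follows from one integration by parts and H\"older's
inequality, without a Sobolev inequality or an iteration.
\end{itemize}
We use no result from \cite{WYZ1,WYZ2,Lu2,LZ}. The only outside facts
needed about the $m$-Laplacian are interior regularity and the
comparison principle.

Section~\ref{sec:criterion} reduces constancy to the inequality in one
variable. Section~\ref{sec:construction} solves it and proves
Theorem~\ref{thm:main}. Section~\ref{sec:upper} deals with
$q\geqslant m$.

\section{A sufficient condition for constancy}\label{sec:criterion}

In this section $q>0$ and $p\in\R$ are arbitrary, and $u$ is a
solution. A weak solution of $-\Delta_mu=f$ with $f$ locally bounded
belongs to $C^{1,\alpha}_{\mathrm{loc}}$ \cite{DiB,Tol}. On the open
set
\[
 \Omega=\{x\in\R^n: Du(x)\ne0\},
\]
equation \eqref{eq:pde} is locally uniformly elliptic and depends
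smoothly on $(u,Du)$. Hence $u\in C^\infty(\Omega)$ by Schauder theory
\cite{GT}. All pointwise calculations take place in $\Omega$.

Fix a number $\sigma>\sigma_*:=(n-m)/(m-1)$, and put
\begin{equation}\label{eq:constants}
 s=m-q,\qquad \gamma=\sigma(p+q-m+1)-s,\qquad
 a=\frac{m-1}{n-1},\qquad b=a(\sigma+1).
\end{equation}
Then $0<a<1<b$. We work with
\[
 w=u^{-1/\sigma},\qquad r=|Dw|.
\]

The function $w$ grows sublinearly. Indeed, let
$c_0=\min_{\overline B_1}u>0$ and $\rho>1$. In the annulus
$1<|x|<\rho$, the function $c_0(|x|^{-\sigma_*}-\rho^{-\sigma_*})$ is
$m$-harmonic, and it is at most $u$ on the boundary. Since
$-\Delta_mu\geqslant0$, the comparison principle \cite{HKM} shows that
it is at most $u$ in the annulus. Letting $\rho\to\infty$ gives
$u\geqslant c_0|x|^{-\sigma_*}$ for $|x|\geqslant1$. Therefore
\begin{equation}\label{eq:growth}
 M_R:=\sup_{B_{2R}}w\leqslant c_0^{-1/\sigma}(2R)^{\sigma_*/\sigma}
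 \qquad(R\geqslant1).
\end{equation}

\subsection{Identities for the level sets}

On $\Omega$, define
\[
 \nu=\frac{Dw}{r},\qquad H=\frac{\diver\nu}{n-1},\qquad
 h=\frac rw,\qquad
 t=\frac{\sigma^{1-s}}{n-1}\,w^{-\gamma}r^{-s}.
\]
Thus $\nu$ is the unit normal to the level sets, $H$ is their mean
curvature, and $D\log w=h\nu$. We write $\partial_\nu=\nu\cdot D$.

\begin{lemma}\label{lem:level}
The following relations hold in $\Omega$:
\begin{gather}
 H+a\,\partial_\nu\log r=h(b+t),\label{eq:H}\\
 \partial_\nu\nu=D\log r-(\partial_\nu\log r)\nu,\label{eq:acc}\\
 \diver\bigl((n-1)H\nu-\partial_\nu\nu\bigr)
 \leqslant(n-1)(n-2)H^2.\label{eq:riccati}
\end{gather}
\end{lemma}

\begin{proof}
Since $Du=-\sigma w^{-\sigma-1}r\nu$ and $(m-1)(\sigma+1)=(n-1)b$,
\begin{align*}
 -\Delta_mu&=\sigma^{m-1}\diver\bigl(w^{-(n-1)b}r^{m-1}\nu\bigr)\\
 &=(n-1)\sigma^{m-1}w^{-(n-1)b}r^{m-1}
   \bigl(H+a\,\partial_\nu\log r-bh\bigr).
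\end{align*}
This equals $u^p|Du|^q=\sigma^qw^{-\sigma p-(\sigma+1)q}r^q$. As
$1+(n-1)b-\sigma p-(\sigma+1)q=-\gamma$, we obtain \eqref{eq:H}.

Let $\Pi=I-\nu\otimes\nu$. The Jacobian matrix of $\nu$ is
$D\nu=r^{-1}\Pi D^2w$, and $Dr=(D^2w)\nu$. This gives \eqref{eq:acc}.
The symmetric matrix $S=r^{-1}\Pi(D^2w)\Pi$ has rank at most $n-1$ and
trace $(n-1)H$, so $\tr\bigl((D\nu)^2\bigr)=|S|^2\geqslant(n-1)H^2$.
Now \eqref{eq:riccati} follows from
\[
 \partial_i\bigl(\nu_i\,\partial_j\nu_j-\nu_j\,\partial_j\nu_i\bigr)
 =(\diver\nu)^2-\tr\bigl((D\nu)^2\bigr).\qedhere
\]
\end{proof}

\subsection{The slope $X$ and the function $K$}

By a \emph{slope} we mean a continuous, piecewise $C^1$ function
$X:[0,\infty)\to[0,\infty)$ with compact support and $X(0)=0$. Primes
denote right derivatives. To a slope we attach the functions
\begin{equation}\label{eq:K}
 Y(t)=b+t-aX(t),\qquad
 K(t)=Y(Y-1+X)-(\gamma+sX)\,tY'.
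\end{equation}
Evaluating $X$ at $t=t(x)$, we define two locally Lipschitz vector
fields on $\Omega$:
\[
 E=D\log r-Xh\nu,\qquad V=E+(m-2)E_\nu\nu,
 \qquad\text{where }E_\nu=E\cdot\nu.
\]
They satisfy
\begin{equation}\label{eq:elliptic}
 V\cdot E\geqslant\min\{1,m-1\}|E|^2,\qquad |V|\leqslant m|E|,
\end{equation}
and the definitions of $h$ and $t$ give
\begin{equation}\label{eq:logs}
 D\log h=E+(X-1)h\nu,\qquad D\log t=-sE-(\gamma+sX)h\nu.
\end{equation}
In the rest of this section, $c$ and $C$ are positive constants that
depend only on $n,m,p,q,\sigma$ and the slope.

\begin{lemma}\label{lem:div}
For every slope,
\begin{equation}\label{eq:div}
 \frac{\diver V}{n-1}\geqslant h^2K(t)-C(1+t)h|E|-C|E|^2
 \qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $E$, formulas \eqref{eq:H} and \eqref{eq:acc} say that
$H=hY-aE_\nu$ and $\partial_\nu\nu=E-E_\nu\nu$. Since $(n-1)a=m-1$, it
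follows that
\[
 V=(n-1)hY\nu-\bigl((n-1)H\nu-\partial_\nu\nu\bigr).
\]
We take the divergence and apply \eqref{eq:riccati}:
\begin{align*}
 \frac{\diver V}{n-1}
 &\geqslant\partial_\nu(hY)+(n-1)hYH-(n-2)H^2\\
 &=\partial_\nu(hY)+h^2Y^2+(n-3)a\,hYE_\nu-(n-2)a^2E_\nu^2.
\end{align*}
By \eqref{eq:logs},
\[
 \partial_\nu(hY)
 =h^2\bigl[(X-1)Y-(\gamma+sX)tY'\bigr]+(Y-stY')hE_\nu.
\]
The chain rule is valid almost everywhere, because $Dt=0$ almost
everywhere on the set where $t(x)$ is a corner of $X$
\cite[Section~7.4]{GT}. The terms without $E_\nu$ add up to $h^2K$.
Finally, $|Y|+|tY'|\leqslant C(1+t)$, and \eqref{eq:div} follows.
\end{proof}

\subsection{From the positivity of $K$ to constancy}

\begin{proposition}\label{prop:criterion}
Suppose that, for some $\sigma>\sigma_*$, there is a slope $X$ such
that
\begin{enumerate}
\item[\rm(i)] $\inf_{t\geqslant0}K(t)/(1+t)^2>0$;
\item[\rm(ii)] either $X\equiv0$, or $\gamma+sX>0$ on $[0,\infty)$.
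\end{enumerate}
Then every solution of \eqref{eq:pde} is constant.
\end{proposition}

\begin{proof}
By (i), Lemma~\ref{lem:div} and Young's inequality,
\begin{equation}\label{eq:key}
 \diver V\geqslant ch^2-C|E|^2\qquad\text{a.e.\ in }\Omega.
\end{equation}

The field $E$ is a positive multiple of a gradient. If $X\equiv0$, let
$G=r$ and $\mu=1$. Otherwise $\gamma=\gamma+sX(0)>0$, and we let
\[
 G=r\exp\left(\int_0^t\frac{X(\tau)}{\gamma+sX(\tau)}\,
 \frac{d\tau}{\tau}\right),\qquad \mu=\frac{\gamma}{\gamma+sX}.
\]
The integrand is bounded and has compact support. Using
\eqref{eq:logs}, we find in both cases that
\begin{equation}\label{eq:G}
 D\log G=\mu E,\qquad c\leqslant\mu\leqslant C,\qquad
 cr\leqslant G\leqslant Cr.
\end{equation}
In particular, $G$ is continuous on $\R^n$ if we set $G=0$ outside
$\Omega$.

Let $R\geqslant1$, $N\geqslant2$ and $\delta>0$. Choose
$\eta\in C_c^\infty(B_{2R})$ with $0\leqslant\eta\leqslant1$, $\eta=1$
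in $B_R$ and $|D\eta|\leqslant2/R$. The function
$\varphi=\eta^{N+2}(G^N-\delta)_+$ is Lipschitz and has compact support
in $\Omega$. We multiply \eqref{eq:key} by $\varphi$, integrate by
parts, and use \eqref{eq:elliptic} and \eqref{eq:G}:
\begin{align*}
 c\int h^2\varphi\dd
 &\leqslant\int\bigl(C|E|^2\varphi-V\cdot D\varphi\bigr)\dd\\
 &\leqslant\int_{\{G^N>\delta\}}\eta^NG^N
 \Bigl[(C-cN)\eta^2|E|^2+C(N+2)\eta|E||D\eta|\Bigr]\dd.
\end{align*}
Take $N$ so large that $cN-C\geqslant1$. Then the square bracket is at
most $C_N|D\eta|^2$, where $C_N$ denotes constants that may also depend
on $N$. Let $\delta\downarrow0$. Since $G$ is comparable to $r$, and
$h\geqslant r/M_R$ in $B_{2R}$, we obtain
\[
 \int(\eta r)^{N+2}\dd
 \leqslant C_N\Bigl(\frac{M_R}{R}\Bigr)^2\int(\eta r)^N\dd.
\]
Both integrals are finite because $r$ is continuous. H\"older's
inequality on $B_{2R}$ now gives
\[
 \int_{B_R}|Dw|^{N+2}\dd
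 \leqslant C_NR^n\Bigl(\frac{M_R}{R}\Bigr)^{N+2}.
\]
Fix $N$ so that also $(N+2)(1-\sigma_*/\sigma)>n$. By
\eqref{eq:growth}, the right-hand side tends to zero as $R\to\infty$.
Thus $Dw\equiv0$.
\end{proof}

\section{Construction of the slope}\label{sec:construction}

We first choose $\sigma>\sigma_*$ so that
\begin{equation}\label{eq:sub}
 (s-1)\theta_0<1,\qquad\text{where }\theta_0=(\gamma-1)_+.
\end{equation}
If $q\geqslant m-1$, then $s\leqslant1$ and any $\sigma>\sigma_*$ will
do. If $q<m-1$, then $s>1$, and by \eqref{eq:constants} condition
\eqref{eq:sub} is equivalent to
\[
 \sigma(s-1)(p+q-m+1)<s^2.
\]
For $\sigma=\sigma_*$ this is exactly \eqref{eq:low}. The inequality is
strict, so it persists for $\sigma$ slightly larger than $\sigma_*$.

For $\varepsilon>0$, define
\begin{equation}\label{eq:theta}
 \theta(t)=\bigl(\gamma-1-\varepsilon\log(1+t)\bigr)_+,\qquad
 y=\frac{t}{1+a\theta},\qquad X=\theta y.
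\end{equation}
Then $X$ is a slope, and $Y=b+y$.

\begin{lemma}\label{lem:slope}
Assume \eqref{eq:sub}. If $\varepsilon$ is small enough, the slope
\eqref{eq:theta} satisfies condition {\rm(i)} of
Proposition~\ref{prop:criterion}.
\end{lemma}

\begin{proof}
We have $0\leqslant\theta\leqslant\theta_0$ and
$|t\theta'|\leqslant\varepsilon$. Hence
\[
 \frac{t}{1+a\theta_0}\leqslant y\leqslant t,\qquad
 |ty'-y|=\frac{a|t\theta'|}{1+a\theta}\,y\leqslant\varepsilon t.
\]
Because $b>1$ and $X,y\geqslant0$, formula \eqref{eq:K} gives
\begin{align}
 K&=(b+y)(b-1+y+X)-(\gamma+sX)\,ty'\notag\\
 &\geqslant b-1+(1+y)(y+X)-(\gamma+sX)y-\varepsilon t|\gamma+sX|\notag\\
 &=b-1+(\theta+1-\gamma)\,y+\bigl(1-(s-1)\theta\bigr)y^2
   -\varepsilon t|\gamma+sX|.\label{eq:Kbound}
\end{align}
By \eqref{eq:theta},
$\theta+1-\gamma\geqslant-\varepsilon\log(1+t)\geqslant-\varepsilon t$.
By \eqref{eq:sub},
\[
 1-(s-1)\theta\geqslant\kappa:=\min\{1,\,1-(s-1)\theta_0\}>0.
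\]
Also $|\gamma+sX|\leqslant|\gamma|+|s|\theta_0t$. Therefore
\[
 K\geqslant b-1+\frac{\kappa t^2}{(1+a\theta_0)^2}
 -\varepsilon\bigl(1+|\gamma|+|s|\theta_0\bigr)(1+t)^2.
\]
The constants $b-1$, $\kappa$ and $\theta_0$ do not depend on
$\varepsilon$, and the first two are positive. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma$ as in \eqref{eq:sub} and $X$ as in
Lemma~\ref{lem:slope}. If $\gamma\leqslant1$, then $X\equiv0$. If
$\gamma>1$, then $\gamma+sX>0$ because $s\geqslant0$. So condition (ii)
holds as well, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{remark}
Formula \eqref{eq:Kbound} explains the choice \eqref{eq:theta}. The
coefficient of $y$ asks for $\theta\geqslant\gamma-1$, and the
coefficient of $y^2$ asks for $(s-1)\theta<1$. The subcritical
condition says that these two demands are compatible. A positive
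constant $\theta$ would make $G^s$ a combination of $r^s$ and
$w^{-\gamma}$, like the function used in \cite{WYZ2} at the critical
exponent, but this $G$ does not vanish where $Du$ does. The logarithm
brings $\theta$ down to zero, which makes $G$ comparable to $r$, at a
cost of only $O(\varepsilon)(1+t)^2$ in $K$.
\end{remark}

\section{The range $q\geqslant m$}\label{sec:upper}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $s\leqslant0$. Fix any $\sigma>\sigma_*$ and take $X$ from
Lemma~\ref{lem:slope}. If $s=0$ or $\gamma\leqslant1$, the proof of
Theorem~\ref{thm:main} applies unchanged.

Suppose that $s<0$ and $\gamma>1$. Now only condition (ii) can fail. To
restore it, choose $0<L<\gamma/|s|$ and put
\[
 \widetilde X=\min\{X,L\}.
\]
This is again a slope, since $X$ is analytic and nonconstant on its
support and so takes the value $L$ only finitely often. It satisfies
(ii), because $\gamma+s\widetilde X\geqslant\gamma+sL>0$.

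Let $\widetilde Y$ and $\widetilde K$ be given by \eqref{eq:K} for
$\widetilde X$. At each $t$, the pair $(\widetilde X,\widetilde X')$
equals either $(X,X')$ or $(L,0)$. In the first case $\widetilde K=K$.
In the second, $\widetilde Y\geqslant b+y$ and $\widetilde Y'=1$, so
\[
 \widetilde K\geqslant b-1+\frac{t^2}{(1+a\theta_0)^2}-(\gamma+sL)\,t.
\]
If $L$ is close enough to $\gamma/|s|$, the right-hand side is at least
a positive multiple of $(1+t)^2$. Hence $\widetilde X$ satisfies (i),
and Proposition~\ref{prop:criterion} shows that $u$ is constant.
\end{proof}

\end{document}
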